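\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathscr O}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{ntheorem}{Main Theorem}

\begin{document}

\title[A short proof of the strong Oka principle]{A short proof of the strong Oka principle\\ for embeddings of circular domains into $\CC\times\CC^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ritter proved that each homotopy class of maps from a circular domain into $\CC\times\CC^*$ contains a proper holomorphic embedding. We give a short, self-contained proof. As in Wold's method, the boundary of the domain is pushed to infinity by automorphisms. We obtain these from the flow of a Hamiltonian vector field tangent to a closed curve containing the domain. This removes the need for the density property, the Anders\'en-Lempert theorem on isotopies and Stolzenberg's theorem on hulls. The main tools that remain are the theorems of Runge and Mergelyan and Cartan's extension theorem.
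\end{abstract}

\maketitle

\section{Introduction}
\label{sec_introduction}
\noindent Every open Riemann surface can be realised as a closed complex curve in $\CC^3$, and an old problem asks for the same in $\CC^2$. (By an \emph{embedding} we always mean a proper injective holomorphic immersion.) The first positive answers concerned the disc (Kasahara and Nishino, see \cite{Stehle}), annuli \cite{Laufer} and the punctured disc \cite{Alexander}. Globevnik and Stens\o nes \cite{GS} then embedded all \emph{circular domains}. These are the domains obtained from the open unit disc by deleting $n\ge0$ pairwise disjoint closed discs of positive radius contained in it. Wold \cite{Wold1,Wold2} found a more flexible approach, based on Anders\'en-Lempert theory, and Forstneri\v c and Wold \cite{FW} extended it to the interior of any compact bordered Riemann surface lying in $\CC^2$.

When the target is not contractible, one may also try to prescribe the homotopy class. For the target $\CC\times\CC^*$, the Oka principle \cite{Gromov} supplies a holomorphic map in each class, but gives neither properness nor injectivity. Ritter \cite{Ritter} obtained both for circular domains.

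\begin{ntheorem}
If $X$ is a circular domain, then each homotopy class of continuous maps $X\to\CC\times\CC^*$ contains a proper holomorphic embedding.
\end{ntheorem}

Ritter's proof has two halves. The first exposes a point on each boundary circle and sends it to infinity. L\'arusson and Ritter \cite[proof of Thm.~5]{LR} later bypassed this half by starting from a rational map with a pole on each circle, much as Wold \cite{Wold1} had done for slit domains. The shortest proof we know in the literature combines their starting point with Ritter's second half, which pushes the rest of the boundary to infinity by automorphisms. That half rests on five results:
\begin{itemize}
\item the density property of $\CC\times\CC^*$ \cite{Varolin};
\item the Anders\'en-Lempert theorem for isotopies of holomorphically convex sets \cite{AL,FR}, in its version for Stein manifolds;
\item Stolzenberg's theorem on hulls of curves \cite{Stolzenberg};
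\item a construction of holomorphic isotopies near arcs \cite{Rosay};
\item a lemma of Wold on the hull of the union of a compact set with a piece of the surface \cite{Wold1,Wold2}.
\end{itemize}
The streamlined treatment of the target $\CC^2$ by Alarc\'on and Forstneri\v c \cite{AF} likewise uses Anders\'en-Lempert theory and Stolzenberg's work on hulls.

Our proof uses none of the five. We place $X$ in a closed complex curve $C\subset\CC\times\CC^*$ and observe that the boundary only has to be moved \emph{along} $C$. The motion can therefore be prescribed on $C$ itself, by Runge's theorem in one variable. We extend it to a global Hamiltonian vector field tangent to $C$ and follow the flow (Lemma~\ref{lem_slide}). No isotopy of open sets is constructed, and no hull in several variables is computed. The flow is easy to approximate by automorphisms (Theorem~\ref{thm_flow}), because each polynomial Hamiltonian is a sum of Hamiltonians of conjugated shears. Not even Lie brackets are needed.

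These two steps are the contribution of the paper, and the framework around them is not new. It was Wold's idea \cite{Wold1} to build a Fatou-Bieberbach domain that contains the surface and omits its boundary, and to treat a compact part of the boundary first and its ends afterwards. The shear that treats the ends (Lemma~\ref{lem_tails}) is also his; he credits an idea of Buzzard and Forstneri\v c \cite{BF}, and a version for $\CC\times\CC^*$ is in \cite[Lemma~3]{LR}. The passage to the limit is the push-out method of Dixon and Esterle \cite{DE}. Apart from the form of the automorphisms, Theorem~\ref{thm_flow} follows from Varolin's work \cite{Varolin}. Our direct proof adapts the decomposition into powers of linear forms used on $\CC^n$ by Anders\'en \cite{Andersen} and Forstneri\v c \cite{Forstneric}; see \cite{BT} for a real analogue of the statement.

In Section~\ref{sec_graphs} we prove an embedding theorem for graphs over circular domains, and in Section~\ref{sec_strongOka} we deduce the Main Theorem by writing down a suitable graph. The appendix contains the proof of Theorem~\ref{thm_flow}.

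\section{An embedding theorem for graphs in $\CC\times\CC^*$}
\label{sec_graphs}
\noindent Write $M=\CC\times\CC^*$, with coordinates $(z,w)$, and measure distances in $\CC^2$. The cylinders
\[
 P_r=\{(z,w): |z|<r,\ e^{-r}<|w|<e^r\},\qquad r>0,
\]
exhaust $M$. Let $G$ be the group generated by the \emph{shears}
\[
 (z,w)\mapsto(z+q(w),w),\qquad (z,w)\mapsto(z,we^{p(z)}),
\]
where $q\in\OO(\CC^*)$ and $p\in\OO(\CC)$. Each element of $G$ is homotopic to the identity and preserves the form $\omega=dz\wedge dw/w$.

Let $X$ be a circular domain, bounded by the unit circle $\partial_0$ and the inner circles $\partial_1,\dots,\partial_n$. Denote the centre of $\partial_j$ by $a_j$ and fix a point $b_j\in\partial_j$. With $c_j=2i(a_j-b_j)$, the curve
\[
 \gamma_j(t)=b_j+\frac{c_j}{t+i},\qquad t\in\RR,
\]
parametrises $\partial_j\setminus\{b_j\}$ and satisfies
\begin{equation}
\label{eqn_ode}
 \dot\gamma_j=-(\gamma_j-b_j)^2/c_j .
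\end{equation}

\begin{definition}
\label{def_admissible}
A function $g=e^pf$, with $p$ a polynomial and $f$ rational, is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[{\rm (1)}] It has simple poles at $b_0,\dots,b_n$, and no other poles or zeros in $\overline X$.
\item[{\rm (2)}] No two of the numbers $\kappa_j=c_j^{-1}\Res_{b_j}g$ have a real ratio.
\end{enumerate}
\end{definition}

Fix an admissible $g$, and let $Z\subset\CC$ be the finite set of its zeros and poles. Write $g=A/B$, where $A$ and $B$ are entire and have no common zeros, and put
\[
 \rho(z,w)=B(z)w-A(z),\qquad C=\{(z,w)\in M:\rho(z,w)=0\}.
\]
The closed curve $C$ is the graph of $g$ over $\CC\setminus Z$, and neither $A$ nor $\rho_w=B$ vanishes on it. We identify $C$ with $\CC\setminus Z$ through the coordinate $z$. In this way $X$ and
\[
 \Gamma=\partial X\setminus\{b_0,\dots,b_n\}
\]
become subsets of $M$. Both $\Gamma$ and $X\cup\Gamma$ are closed in $M$, and $|z|\le1$ on them. The aim of this section is the following result.

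\begin{theorem}
\label{thm_graph}
There is an injective holomorphic map $\Psi:M\to M$, homotopic to the identity, whose image contains $X$ and is disjoint from $\Gamma$. The map $\Psi^{-1}|_X:X\to M$ is an embedding homotopic to the inclusion $z\mapsto(z,g(z))$.
\end{theorem}

Besides the open mapping theorem and the continuous dependence of flows on vector fields, we use four classical facts.

\smallskip
\noindent\emph{Runge's theorem} \cite[Thm.~13.6]{Rudin}. Let $E\subset\CC$ be compact, and let $Y\subset\PP^1\setminus E$ meet every component of $\PP^1\setminus E$. Then each function holomorphic near $E$ is a uniform limit on $E$ of rational functions with poles in $Y$.

\smallskip
\noindent\emph{Mergelyan's theorem} \cite[Thm.~20.5]{Rudin}. If $E\subset\CC$ is compact and $\CC\setminus E$ is connected, then each continuous function on $E$ that is holomorphic in the interior is a uniform limit of polynomials.

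\smallskip
\noindent\emph{Cartan's theorem} \cite[Thm.~7.4.8]{Hormander}. Holomorphic functions on a closed complex submanifold of a Stein manifold extend holomorphically to the whole manifold.

\smallskip
\noindent\emph{The Rouch\'e-Hurwitz principle} (see \cite[Thm.~5.2]{DE}). Let $U\subset\CC^2$ be open. A locally uniform limit of injective holomorphic maps $U\to\CC^2$ is injective if its Jacobian has no zeros. If $F,F_1,F_2,\dots$ are injective holomorphic maps $U\to\CC^2$ with $F_\nu\to F$ uniformly, and $E\subset F(U)$ is compact, then $E\subset F_\nu(U)$ for large $\nu$, and $F_\nu^{-1}\to F^{-1}$ uniformly on $E$.

\smallskip
The \emph{Hamiltonian vector field} of a function $H\in\OO(M)$ is
\[
 V_H=wH_w\,\frac{\partial}{\partial z}-wH_z\,\frac{\partial}{\partial w}.
\]
It is linear in $H$ and annihilates $H$. The next statement is proved from scratch in the appendix.

\begin{theorem}
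\label{thm_flow}
Let $H\in\OO(M)$, and suppose that the flow $\varphi_t$ of $V_H$ exists for $0\le t\le1$ on a compact set $E\subset M$. Then $\varphi_1$ is a uniform limit on $E$ of elements of $G$.
\end{theorem}

Our Hamiltonians come from functions on $C$, through a standard consequence of Cartan's theorem.

\begin{lemma}
\label{lem_extend}
Let $U=\Phi(P_r)$, where $\Phi\in G$. If a sequence $h_\nu\in\OO(C)$ tends to $0$ locally uniformly on $C\cap U$, then it has extensions $H_\nu\in\OO(M)$ tending to $0$ locally uniformly on $U$.
\end{lemma}

\begin{proof}
Both $M$ and $U$ are Stein. By Cartan's theorem, $h_\nu$ has an extension $\tilde h_\nu\in\OO(M)$, and the restriction map $\OO(U)\to\OO(C\cap U)$ is surjective. By the open mapping theorem for Fr\'echet spaces, the functions $h_\nu|_{C\cap U}$ therefore have extensions $F_\nu\to0$ in $\OO(U)$. The quotient $(\tilde h_\nu-F_\nu)/\rho$ is holomorphic on $U$. Laurent expansion on $P_r$ shows that $\OO(M)$ is dense in $\OO(U)$, so there are $Q_\nu\in\OO(M)$ with $(\tilde h_\nu-F_\nu)/\rho-Q_\nu\to0$ in $\OO(U)$. Take $H_\nu=\tilde h_\nu-\rho Q_\nu$.
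\end{proof}

We now slide a compact part of $\Gamma$ along $\Gamma$ towards the poles $b_j$, while almost fixing a given cylinder and a given compact part of $X$.

\begin{lemma}
\label{lem_slide}
Let $L=\Phi(\overline P_r)$, where $\Phi\in G$, be disjoint from $\Gamma$. Let $K\subset X$, $\Gamma'\subset\Gamma$ and $L'\subset M$ be compact. Then there are $\alpha\in G$, arbitrarily close to the identity on $K\cup L$, such that $\alpha(\Gamma')\cap L'=\varnothing$.
\end{lemma}

\begin{proof}
Choose $s>0$ with $\Gamma'\subset\bigcup_j\gamma_j([-s,s])$. Since $\gamma_j(t)$ leaves every compact subset of $M$ as $t\to\infty$, there is $T>0$ such that the arcs $\gamma_j([T-s,T+s])$ miss $L'$. Choose $r'>r$ so that the closure of $U=\Phi(P_{r'})$ misses $\Gamma$, and let $K'\subset X$ be a compact neighbourhood of $K$ in $X$.

We first work in the $z$-plane. The set $E_0=K'\cup(C\cap\overline U)$ is a compact subset of $\CC\setminus Z$. Let $W$ be the union of the components of $\PP^1\setminus E_0$ that meet $Y=Z\cup\{\infty\}$, and put $E=\PP^1\setminus W\supset E_0$. Each circle $\partial_j$ misses $E_0$ and contains the point $b_j\in Y$, so it lies in $W$. Hence there are disjoint closed Jordan domains $D_j\subset W\setminus Y$ with $\gamma_j([-s,T+s])$ in the interior of $D_j$. Removing a closed Jordan domain does not disconnect a domain, so $Y$ meets every component of the complement of $E\cup D_0\cup\dots\cup D_n$. Runge's theorem gives $v_\nu\in\OO(C)$ such that, uniformly,
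\[
 v_\nu\to0\ \text{ on }E,\qquad v_\nu\to-T(z-b_j)^2/c_j\ \text{ on }D_j,\quad j=0,\dots,n.
\]

By Lemma~\ref{lem_extend}, the functions $v_\nu/A$ have extensions $H_\nu\in\OO(M)$ tending to $0$ locally uniformly on $U$. Let $V_\nu$ be the Hamiltonian vector field of $\rho H_\nu$. Then $V_\nu\to0$ locally uniformly on $U$. Along $C$ we have $V_\nu=H_\nu V_\rho$, and $V_\rho$ is tangent to $C$ with $z$-component $w\rho_w=wB=A$. Thus $V_\nu$ is tangent to $C$, and in the coordinate $z$ on $C$,
\[
 V_\nu|_C=v_\nu\,\frac{\partial}{\partial z}.
\]

It follows that for large $\nu$ the flow of $V_\nu$ exists up to time $1$ on $L\cup K\cup\Gamma'$. Its time-one map tends uniformly to the identity on $L\subset U$, and also on $K$, because $v_\nu\to0$ on $K'$. On $\Gamma'$ it tends uniformly to the map $\gamma_j(t)\mapsto\gamma_j(t+T)$, by \eqref{eqn_ode}, and the image of this map misses $L'$. Fix a large $\nu$ and apply Theorem~\ref{thm_flow}.
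\end{proof}

It remains to deal with the ends of $\Gamma$. As $t\to\pm\infty$,
\[
 g(\gamma_j(t))=\kappa_jt+O(1),\qquad \frac{d}{dt}\,g(\gamma_j(t))=\kappa_j+o(1).
\]
So $|w|$ eventually increases strictly to infinity along each of the $2n+2$ ends, and the limiting directions $\pm\kappa_j$ of $w$ are distinct. Consequently there is $R_0>0$ such that for $R\ge R_0$:
\begin{itemize}
\item the set $\Gamma_R=\Gamma\cap\{|w|\le R\}$ is compact;
\item the set $\Gamma\cap\{|w|\ge R\}$ consists of $2n+2$ arcs, which we call \emph{tails}, each parametrised by $|w|\in[R,\infty)$;
\item the projections of the tails to the $w$-plane are pairwise disjoint.
\end{itemize}

\begin{lemma}
\label{lem_tails}
Let $R\ge R_0$, and let $L=\Phi(\overline P_r)$, where $\Phi\in G$, be disjoint from $\Gamma_R$. Then there are shears $\beta(z,w)=(z+q(w),w)$, with $q$ a polynomial that is arbitrarily small on $\{|w|\le R\}$, such that $\beta(\Gamma)\cap L=\varnothing$.
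\end{lemma}

\begin{proof}
Choose $S>R$ with $|z|,|w|<S$ on $L$. The set $L$ is defined by upper bounds on the moduli of three holomorphic functions on $M$. By the maximum principle, its complement in a line $\CC\times\{w\}$ has no bounded component.

Let $(z(\tau),w(\tau))$, with $|w(\tau)|=\tau\ge R$, be a tail. Its initial point is not in $L$, so there is a path $\mu:[0,1]\to\CC$ with $\mu(0)=0$ and $|\mu(1)|>S+1$ such that $(z(R)+\mu(t),w(R))\notin L$ for all $t\in[0,1]$. For $\delta>0$, set
\[
 q_0(w(\tau))=\mu\bigl(\min\{1,(\tau-R)/\delta\}\bigr).
\]
If $\delta$ is small, then $\bigl(z(\tau)+q_0(w(\tau)),w(\tau)\bigr)\notin L$ for all $\tau\ge R$. For $\tau\le R+\delta$ this holds by continuity, and for larger $\tau$ the first coordinate has modulus greater than $S$.

Do this for every tail, and put $q_0=0$ on $\{|w|\le R\}$. Let $N$ be the union of this disc with the projected tails, cut off at $|w|=S$. Then $N$ is compact with connected complement, and $q_0$ is continuous on $N$ and holomorphic in its interior. The map $(z,w)\mapsto(z+q_0(w),w)$ sends the compact set $\Gamma_S$ into $M\setminus L$. Hence so does $\beta$, if $q$ is a sufficiently good Mergelyan approximation of $q_0$ on $N$. Finally, $\beta$ preserves $w$, so it sends no point with $|w|>S$ into $L$.
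\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_graph}]
Let $\varnothing=K_1\subset K_2\subset\cdots$ be compact sets with union $X$. We construct $\Psi_m\in G$ and radii $r_1<r_2<\cdots$, with $r_m\ge m$, such that
\begin{equation}
\label{eqn_induction}
 K_m\subset\Psi_m(P_{r_m}),\qquad \Psi_m(\overline P_{r_m})\cap\Gamma=\varnothing,
\end{equation}
and such that $\Psi_{m+1}$ is as close as we wish to $\Psi_m$ on $\overline P_{r_m}$. To begin, take $r_1=1$ and $\Psi_1(z,w)=(z+3,w)$.

Given $\Psi_m$ and $r_m$, choose $r_{m+1}\ge r_m+1$ with $K_{m+1}\subset\Psi_m(P_{r_{m+1}})$, and put $L'=\Psi_m(\overline P_{r_{m+1}})$. Choose $r>r_m$ so that $L=\Psi_m(\overline P_r)$ still misses $\Gamma$, and then $R\ge R_0$ with $|w|\le R$ on $K_{m+1}\cup L$. Lemma~\ref{lem_slide} gives $\alpha\in G$ such that $\Gamma_R$ misses $\alpha^{-1}(L')$. Lemma~\ref{lem_tails}, applied to $\alpha^{-1}(L')$, gives $\beta\in G$ such that $\beta(\Gamma)$ misses $\alpha^{-1}(L')$. Thus $\theta=\alpha\circ\beta$ satisfies $\theta(\Gamma)\cap L'=\varnothing$. Choosing first $\alpha$ and then $\beta$, we can make $\theta$ as close as we wish to the identity on $K_{m+1}\cup L$. In particular, we may assume that $\theta(K_{m+1})\subset\Psi_m(P_{r_{m+1}})$, and then
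\[
 \Psi_{m+1}=\theta^{-1}\circ\Psi_m
\]
satisfies \eqref{eqn_induction} for $m+1$. Since $\Psi_m(\overline P_{r_m})$ lies in the interior of $L$, the Rouch\'e-Hurwitz principle shows that $\Psi_{m+1}$ can be made arbitrarily close to $\Psi_m$ on $\overline P_{r_m}$.

We specify the closeness as follows. Once $\Psi_m$ is known, choose $\epsilon_m>0$ smaller than the distance from $\Psi_m(\overline P_{r_m})$ to $\Gamma\cup\{w=0\}$. By the Rouch\'e-Hurwitz principle, we may also assume that $K_m\subset F(P_{r_m})$ for every injective holomorphic map $F$ within $\epsilon_m$ of $\Psi_m$ on $P_{r_m}$. Require that
\[
 |\Psi_{m+1}-\Psi_m|<2^{-m}\min\{\epsilon_1,\dots,\epsilon_m\}\quad\text{on }\overline P_{r_m}.
\]
Then $\Psi=\lim\Psi_m$ exists locally uniformly on $M$, and $|\Psi-\Psi_m|\le\epsilon_m$ on $\overline P_{r_m}$. Hence $\Psi$ maps $M$ into $M\setminus\Gamma$. It preserves $\omega$, so its Jacobian has no zeros and it is injective. Its image $\Omega$ therefore contains every $K_m$, and thus $X$.

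Now $X=(X\cup\Gamma)\cap\Omega$ is a closed submanifold of $\Omega$, so the biholomorphism $\Psi^{-1}:\Omega\to M$ restricts to an embedding $\sigma$ of $X$. Being a locally uniform limit of elements of $G$, the map $\Psi$ induces the identity on $\pi_1(M)$. As $M$ has the homotopy type of a circle, $\Psi$ is homotopic to the identity. So $\sigma$ is homotopic to $\Psi\circ\sigma$, which is the inclusion of $X$.
\end{proof}

\section{The strong Oka principle for circular domains}
\label{sec_strongOka}
\noindent By Theorem~\ref{thm_graph}, it suffices to find the graph of an admissible function in each homotopy class.

\begin{proof}[Proof of the Main Theorem]
For $j=1,\dots,n$, let $\ell_j\subset X$ be a positively oriented circle concentric with $\partial_j$ and slightly larger than it. The domain $X$ has the homotopy type of a bouquet of $n$ circles, and the $\ell_j$ form a basis of its first homology group. A homotopy class of maps $X\to M$ is therefore determined by the winding numbers $k_1,\dots,k_n$ of the second component along these circles. Given these integers, put
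\[
 g(z)=e^{p(z)}\,\frac{\prod_{j=1}^n(z-a_j)^{k_j+1}}{\prod_{j=0}^n(z-b_j)},
\]
where $p$ is a polynomial. Condition (1) of Definition~\ref{def_admissible} holds. The factor $e^p$ multiplies $\kappa_j$ by $e^{p(b_j)}$, so by interpolation we can choose $p$ to make $\kappa_j=e^{\pi ij/(n+1)}$ for $j=0,\dots,n$. Then $g$ is admissible.

Among the points $a_1,\dots,a_n,b_0,\dots,b_n$, the circle $\ell_j$ encloses only $a_j$ and $b_j$. Hence $g$ has winding number $(k_j+1)-1=k_j$ along it, and $z\mapsto(z,g(z))$ lies in the given class. By Theorem~\ref{thm_graph}, this map is homotopic to an embedding.
\end{proof}

The argument also allows finitely many punctures in $X$, provided that the prescribed winding number at each of them is nonzero. One gives $g$ a zero or pole of the corresponding order there. Then $X\cup\Gamma$ is still closed in $M$, and Section~\ref{sec_graphs} applies unchanged. In particular, we recover the embeddings in \cite{Ritter} of annuli and the punctured disc that are homotopy equivalences; see \cite{LR} for more on punctures.

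The economy of the proof comes from having $X$ inside a closed curve of $M$. We have not reproved the more general auxiliary theorems of \cite{Ritter} on arbitrary bordered Riemann surfaces in $M$, which the Main Theorem does not require.

\appendix
\section*{Appendix: Approximation of flows by shears}

\begin{proof}[Proof of Theorem~\ref{thm_flow}]
The partial sums of the Laurent series of $H$ converge locally uniformly, together with their derivatives. By the continuous dependence of flows, we may assume that $H$ is a polynomial in $z$, $w$ and $1/w$.

By Vandermonde's determinant, the powers $(x+\lambda y)^m$, $\lambda\in\CC$, span the homogeneous polynomials of degree $m$ in $x$ and $y$. Taking $x=z$ and $y=w^{\pm1}$, we obtain $H=H_1+\dots+H_l$, where each summand has the form
\[
 c\,u^m,\qquad u=z+\lambda w^{\pm1}.
\]
Along the flow of such a Hamiltonian, $u$ is constant and $\dot w=-cmu^{m-1}w$. So this flow is the conjugate of the shear $(z,w)\mapsto(z,we^{-tcmz^{m-1}})$ by the shear $(z,w)\mapsto(u,w)$, and it lies in $G$ for all $t$.

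Let $\eta_t\in G$ be the composition of the time-$t$ maps of $V_{H_1},\dots,V_{H_l}$. Then $\eta_t$ and $\varphi_t$ agree to first order at $t=0$, and we conclude by Euler's method. Let $Q\subset M$ be a compact neighbourhood of $\bigcup_{0\le t\le1}\varphi_t(E)$. There is $\Lambda>0$ such that, for $x,y\in Q$ and small $t>0$,
\[
 |\eta_t(x)-\varphi_t(x)|\le\Lambda t^2,\qquad |\varphi_t(x)-\varphi_t(y)|\le(1+\Lambda t)|x-y|.
\]
For $x\in E$, a large integer $N$ and $0\le k\le N$, let $d_k=|\eta_{1/N}^k(x)-\varphi_{k/N}(x)|$. As long as the iterates stay in $Q$,
\[
 d_{k+1}\le(1+\Lambda/N)\,d_k+\Lambda/N^2,
\]
and hence $d_k\le e^\Lambda/N$. For large $N$ this bound keeps the iterates in $Q$ up to $k=N$. Thus the maps $\eta_{1/N}^N\in G$ converge to $\varphi_1$ uniformly on $E$.
\end{proof}

\end{document}
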